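\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\agr}{agr}

\title{The Price of Public Coins in Differentially Private\\ Verification of Distribution Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
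\maketitle

\begin{abstract}
Du, Dwork, Tankala, and Zhang recently introduced interactive proofs for distribution properties in which the verifier's sample is protected by differential privacy (DP). Their main theorem removes the private coins from a one-round $(\eps,\delta)$-DP proof with $s$ samples, at constant-factor cost, when $\eps=O(1/\sqrt s)$ and $\delta=O(s^{-5/2})$.

We extend this theorem to every $\eps\le1$, to every number of rounds, and to $\delta$ up to a small constant times $1/s$, and we prove a matching lower bound. For a proof with $s$ samples and $c$ bits of communication:
\begin{itemize}
\item For every $k\ge2$ there is a public-coin proof with the same privacy parameters and $O(s+\eps^2s^2/\log k)$ samples. Any constant number of rounds can be preserved, with communication $O(kc)$. For an unrestricted number of rounds the communication is $O(kc\log c)$.
\item This tradeoff is optimal up to constant factors for $k\ge c$. In particular, $\eps=\Theta(1/\sqrt s)$ is the threshold at which private coins start to help. Above it, keeping $O(s)$ samples can force an exponential increase in communication.
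\item For locally private messages, the conversion has constant-factor cost for every constant $\eps$. Previously $\eps=O(1/\sqrt{\log s})$ was required.
\end{itemize}
We also remove interaction altogether while keeping $O(s)$ samples, using a proof whose length is polynomial in $s$, $c$, and the logarithm of the domain size.
\end{abstract}

\tableofcontents

\section{Introduction}

When does a verifier gain from keeping secrets? In classical interactive proofs it gains very little, since Goldwasser and Sipser~\cite{GS86} showed that its coins can be made public. Chiesa and Gur~\cite{CG18} found that the answer changes when the verifier has only samples from a distribution $D$ and the prover claims that $D$ has some property. There, private coins can give exponential savings. The protocols that achieve these savings hand the prover raw samples mixed with decoys, which is unacceptable if the samples are sensitive.

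Du, Dwork, Tankala, and Zhang~\cite{DDTZ26} therefore required the verifier to be differentially private~\cite{DMNS06}. They proved that very strong privacy cancels the advantage of private coins. A \emph{one-round} $(\eps,\delta)$-DP proof with $s$ samples can be made public-coin at constant-factor cost, provided that $\eps=O(1/\sqrt s)$ and $\delta=O(s^{-5/2})$. Their evidence in the other direction concerns $\eps=\Omega(\log s)$, where a private-coin protocol outperforms the best known public-coin one. This leaves open both multi-round proofs and the range of $\eps$ in between, which includes constant $\eps$.

\medskip
\emph{How much are private coins worth to a verifier that must be $(\eps,\delta)$-differentially private?}
\medskip

We show that they are worth at most a factor $O(1+\eps^2s)$ in samples, and that communication can be traded against this factor at an exponential rate. With about $k$ times more communication, $O(s+\eps^2s^2/\log k)$ samples suffice (Section~\ref{sec:reduction}). The reduction applies to any number of rounds and tolerates $\delta$ of order $1/s$, which is the largest possible order. Its special case of one round, $k=2$, and $\eps=O(1/\sqrt s)$ is the theorem of~\cite{DDTZ26}, with the bound on $\delta$ relaxed from $s^{-5/2}$ to $s^{-1}$.

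No general reduction can do better (Section~\ref{sec:lower}). We construct properties that have one-round $(\eps,0)$-DP proofs with $O(s)$ samples and $O(\eps^2s)$ communication, but for which every public-coin proof with $2^L$ bits of communication needs $\Omega(\eps^2s^2/L)$ samples. The bound holds even if the public-coin proof has many rounds and offers no privacy. For constant $\eps$ and polynomial communication, the largest gap in sample complexity between private and public coins is therefore quadratic, up to logarithmic factors.

Our reduction also improves the result of~\cite{DDTZ26} on \emph{local} privacy, from $\eps=O(1/\sqrt{\log s})$ to every constant $\eps$ (Corollary~\ref{cor:local}). Finally, that work asks whether the verifier's message can be dropped entirely at no cost in samples. In Section~\ref{sec:MA} we show that it can, up to a constant factor in samples and for every $\eps\le1$, if the prover may send a message of polynomial length. As in~\cite{DDTZ26}, we count samples and communication and place no bound on running time.

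\subsection{Additional Related Work}

Proofs for label-invariant properties were developed by Herman and Rothblum~\cite{HR22}, and with public coins by Herman~\cite{Her24}. Canonne \emph{et al.}~\cite{CPSTY25} give non-private protocols with a constant number of samples. Ngo and Kim~\cite{NK26} compile a class of statistical-query protocols into public-coin protocols with DP verifiers. Their input protocols must be correct against an oracle that sees the verifier's state, whereas ours are arbitrary DP protocols.

The closest work is~\cite{DDTZ26}, from which we borrow the use of pairwise-independent labels on messages together with a smooth acceptance gate. Its proof passes through the conversion from privacy to replicability of Bun \emph{et al.}~\cite{BGH23}. The quantity $\eps^2s^2$ is the familiar cost of that conversion, and for one round, $k=2$, and much smaller $\delta$, our upper bound would follow from~\cite{DDTZ26} by subsampling. We use only bounded max-information, which follows from privacy by work of Dwork \emph{et al.}~\cite{DFH15} and Rogers \emph{et al.}~\cite{RRST16}. A bound that is meaningful for $\delta$ of order $1/s$ was recently given by Lampert, Cairney-Leeming, and Zakerinia~\cite{LCZ26}. We include a short proof of the version we need.

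Several other ingredients are classical. Sampling the verifier's messages from probabilities claimed by the prover is a known way to emulate private coins~\cite{GL16,HK13}. Selecting a message by minimizing a random label divided by its probability is standard in correlated sampling (see, e.g.,~\cite{LE18}). The exponential rate in our tradeoff is the usual one for importance sampling~\cite{CD18}. The lower bound uses the exponential mechanism~\cite{MT07} and an entropy sampling argument in the style of Shearer's inequality and of~\cite{NZ96}.

\section{Preliminaries}

Distributions are over a finite domain $\cX$ of size $N$. A \emph{problem} is a pair $(\YES,\NO)$ of disjoint sets of distributions. Verifying a property $\cP$ with proximity $\sigma$ is the problem in which $\YES=\cP$ and $\NO$ consists of the distributions at total variation distance more than $\sigma$ from every member of $\cP$.

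\begin{definition}
In an \emph{$r$-round protocol} with $s$ samples, the verifier holds $S\sim D^s$, which the prover does not see. In round $j$ the verifier sends $m_j\in\{0,1\}^{\ell_j}$ and the prover replies with a string $a_j$ of prescribed length. The verifier then accepts or rejects. The \emph{communication} $c\ge2$ is the total length of the messages. Let $\Val(D)$ be the largest acceptance probability over all provers. The protocol is a \emph{proof with error $\alpha$} if $\Val\ge1-\alpha$ on $\YES$ and $\Val\le\alpha$ on $\NO$; by default $\alpha=1/3$. It is \emph{public-coin} (AM) if the verifier's messages are independent uniform strings, independent of $S$.
\end{definition}

The \emph{honest prover} for $D$ is a fixed deterministic strategy attaining $\Val(D)$.

\begin{definition}
Two samples of equal size are \emph{adjacent} if they differ in one entry.\footnote{Since sample sizes are fixed, we use replacement. An $(\eps,\delta)$ guarantee for adding or removing an entry implies a $(2\eps,(1+e^\eps)\delta)$ guarantee for replacement.} A protocol is \emph{$(\eps,\delta)$-DP} if, for every prover, all adjacent $S,S'$, and every event $O$ determined by the transcript and the decision, $\Pr_S[O]\le e^\eps\Pr_{S'}[O]+\delta$.
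\end{definition}

Write $h_j=(m_1,a_1,\dots,m_j,a_j)$ for a partial transcript and $\tau=h_r$ for a full one. Let $p_S(h_j)$ be the probability that the verifier with sample $S$ sends $m_1,\dots,m_j$ when it receives the replies in $h_j$. Let $q_S(\tau)\le p_S(\tau)$ be the probability that it sends the messages of $\tau$ and then accepts. Put $p_D=\E_Sp_S$ and $q_D=\E_Sq_S$. For $p\in\{p_S,p_D\}$, write $p(m_j\mid h_{j-1})=p(h_j)/p(h_{j-1})$.

For a function $f\ge0$ on full transcripts, define
\[
\|f\|=\max_P\sum_{\tau\text{ consistent with }P}f(\tau),
\]
where $P$ ranges over deterministic provers. This value is computed by backward induction, summing over verifier messages and maximizing over replies. We have $\Val(D)=\|q_D\|$. In an $(\eps,\delta)$-DP protocol, for all adjacent $S,S'$, all $P$, and all $j$,
\begin{equation}\label{eq:dp}
\|(q_S-e^\eps q_{S'})_+\|\le\delta,
\qquad
\sum_{h_j\text{ consistent with }P}\bigl(p_S(h_j)-e^\eps p_{S'}(h_j)\bigr)_+\le\delta .
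\end{equation}

The next definition is the tail-bound form of approximate max-information~\cite{DFH15}.

\begin{definition}
For $K\ge1$, a protocol has \emph{$(K,\beta)$-bounded leakage} if, for every $D\in\YES$, the sample $S$ and the transcript $T$ of an execution with the honest prover satisfy $\Pr[p_S(T)>Kp_D(T)]\le\beta$.
\end{definition}

\begin{lemma}[Subsampling~\cite{BBG18}]\label{lem:sub}
Let $\Pi$ be $(\eps,\delta)$-DP with $s$ samples. For $n\ge s$, let $\Pi_n$ draw $n$ samples and run $\Pi$ on a uniformly random sequence of $s$ distinct positions. Then $\Pi_n$ is $\bigl(\ln(1+\frac sn(e^\eps-1)),\frac sn\delta\bigr)$-DP.
\end{lemma}

Note that $\Pi_n$ and $\Pi$ have the same $p_D$ and $q_D$.

\begin{lemma}[Parallel repetition]\label{lem:rep}
Run $t$ copies of a protocol in parallel on disjoint samples, and release the fraction $\hat v$ that accept. This preserves the number of rounds and the privacy parameters. For $x>0$, the honest prover attains $\hat v\ge\Val(D)-x$, and any prover has $\hat v\le\Val(D)+x$, each except with probability $e^{-2tx^2}$.
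\end{lemma}

\begin{proof}
A changed entry affects one copy, and the prover can simulate the others, so privacy is preserved. The lower bound on $\hat v$ is Hoeffding's inequality. By backward induction, $\|\cdot\|$ is multiplicative over parallel copies. So for $\lambda>0$ and any prover,
\[
\E e^{\lambda t\hat v}\le\|p_D+(e^\lambda-1)q_D\|^t=\bigl(1+(e^\lambda-1)\Val(D)\bigr)^t .
\]
This is the binomial moment generating function, and the Chernoff--Hoeffding bound follows.
\end{proof}

Thus any constant gap between completeness and soundness yields any constant error, at constant-factor cost. Our public-coin verifiers all decide in the following way.

\begin{lemma}[Deciding from a score]\label{lem:score}
Suppose that after a public-coin interaction with transcript $\omega$, the verifier computes a score $Z_S(\omega)\ge0$, sets $A_S=\min\{1,Z_S\}$, and accepts with probability $A_S/2$. If $\E_\omega(Z_S-e^\eps Z_{S'})_+\le\delta$ for every prover and all adjacent $S,S'$, then the protocol is $(\eps,\delta)$-DP.
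\end{lemma}

\begin{proof}
The law of $\omega$ does not depend on the sample. We have $(A_S-e^\eps A_{S'})_+\le(Z_S-e^\eps Z_{S'})_+$. Since $A_S+A_{S'}\le2$, we also have $(1-A_S/2)-e^\eps(1-A_{S'}/2)\le(A_{S'}-e^\eps A_S)/2$. So accepting and rejecting outcomes each contribute at most $\delta/2$ to $\Pr_S[O]-e^\eps\Pr_{S'}[O]$.
\end{proof}

\paragraph{Miscellaneous Notation}
We write $x_+=\max\{x,0\}$. Constants in $O_r(\cdot)$ depend only on $r$. Mutual information $I(\cdot\,;\cdot)$ is measured in nats. We use Pinsker's inequality $\TV\le\sqrt{\mathrm{KL}/2}$ and the bound $\mathrm{KL}\le\chi^2$.

\section{Technical Overview}

\subsection{Reduction from Private Coin DP Interactive Proofs}

Our main result is the following tradeoff.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and $k\ge2$. Suppose a problem has an $r$-round $(\eps,\delta)$-DP proof with $s$ samples and communication $c$.
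\begin{enumerate}
\item[(a)] If $\delta\le b_r/s$, where $b_r>0$ depends only on $r$, then it has an $r$-round $(\eps,\delta)$-DP public-coin proof with $O_r(s+\eps^2s^2/\log k)$ samples and communication $O_r(kc)$.
\item[(b)] If $\delta\le1/(10s)$, then it has an $O(c)$-round $(\eps,\delta)$-DP public-coin proof with $O(s+\eps^2s^2/\log k)$ samples and communication $O(kc\log c)$. Here the constants do not depend on $r$.
\end{enumerate}
\end{theorem}

The reduction in~\cite{DDTZ26} has the prover predict the verifier's message, which requires the message to be nearly independent of the sample. We use importance sampling instead. The parties publicly generate many transcripts from roughly $p_D$, which the prover knows. The verifier then draws $S$ and reweights these transcripts to estimate its acceptance probability. If $p_S/p_D$ is usually at most $K$, then $\mathrm{poly}(K)$ transcripts suffice. After subsampling from $n$ points, privacy gives $\ln K=O(1+\eps^2s^2/n)$, and this is the tradeoff.

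The leakage bound is needed only for completeness, so it may fail with constant probability. This is why $\delta$ can be of order $1/s$. Soundness and privacy come from comparing expected weights with $\|\cdot\|$.

\subsection{Lower Bound for Public Coin Interactive Proofs}

The next result shows that the tradeoff cannot be improved.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1$, and let $s$ and $L$ be integers with $1\le L\le\eps^2s/800$. There is a property $\cP$ for which the following hold with proximity $\sigma=1/(10\eps s)$.
\begin{enumerate}
\item[(i)] $\cP$ has a one-round $(\eps,0)$-DP proof with $O(s)$ samples and communication $c=\Theta(\eps^2s)$.
\item[(ii)] Every public-coin proof for $\cP$ in which the prover sends at most $2^L$ bits uses more than $10^{-16}\eps^2s^2/L$ samples. This holds for any number of rounds and with no privacy requirement.
\end{enumerate}
\end{theorem}

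Taking $2^L$ to be the communication in Theorem~\ref{thm:main} shows that its sample bound is optimal up to a constant factor whenever $c\le k\le 2^{\eps^2s/1600}$ and $\eps^2s$ is large. For larger $k$ the bound is already $O(s)$. For $2\le k<c$ it is optimal up to a factor $O(\log c)$. Taking $L$ to be a small multiple of $\eps^2s$ shows that a simulation with $O(s)$ samples can require $2^{\Omega(c)}$ communication. Hence a general conversion with constant-factor cost exists if and only if $\eps=O(1/\sqrt s)$.

The hard distributions have many independent blocks, each of type $0$ or $1$, and some blocks carry a hidden key. In a good distribution the keyed blocks are those of type $0$; in a bad one they are those of type $1$. The types differ by a bias of order $L/(\eps s)$. This is enough for the exponential mechanism to select a block of type $0$, and the verifier then asks for its key.

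In a public-coin proof the selection cannot depend on the sample, and the verifier must judge the types of blocks that the prover talks about. We encode the type as a coset of a linear code, so that a small multiple of $\eps^2s^2/L$ samples reveals it with advantage only $2^{-\Omega(L)}$. We also mask the codeword with a large random symmetric matrix, so that a short message cannot tell the verifier which codeword to test for.

\subsection{Generic Reduction to MA Protocols}

Our last result removes the verifier's messages.

\begin{theorem}\label{thm:MA}
Let $0<\eps\le1$ and $\delta\le1/(10s)$. If a problem over a domain of size $N$ has an $(\eps,\delta)$-DP proof with $s$ samples and communication $c$, then it has a one-message (MA) $(\eps,\delta)$-DP proof with $O(s)$ samples and length $O\bigl((s+\eps^2s^2)\,c\log c\log N\bigr)$.
\end{theorem}

The prover sends samples of its own. The verifier uses them only to compute a prover strategy, against which it then runs the original protocol. This theorem also explains why the exponential separation in Theorem~\ref{thm:lower} uses a very large domain.

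\section{Reduction from Private Coin DP Interactive Proofs}\label{sec:reduction}

We first give two reductions for protocols with bounded leakage. We then derive bounded leakage from privacy.

\subsection{Preserving the Number of Rounds}

\begin{theorem}\label{thm:rounds}
Let $\alpha_r=(32r)^{-r}/100$. Suppose $\Pi$ is an $r$-round $(\eps,\delta)$-DP proof with error $\alpha_r$, $n$ samples, communication $c$, and $(K,0.1)$-bounded leakage. Then the same problem has an $r$-round $\bigl((4r+2)\eps,(4r+2)16^r\delta\bigr)$-DP public-coin proof with $O(n)$ samples and communication $O_r(K^{5r}c)$.
\end{theorem}

\begin{proof}
Set
\[
\kappa=100r,\quad B=\lceil\kappa^rK\rceil,\quad t=10^4B^{4r},\quad \Gamma=(\tfrac14\ln B)^r\ge1,\quad \phi(x)=\min\{Bx^2,x,B^2\}.
\]
The gate $\phi$ is nondecreasing, and $\phi(x)=x$ on $[1/B,B^2]$. Let $Q_j$ be the least power of two that is at least $\kappa B2^{\ell_j}$. The parties build $t$ transcripts of $\Pi$ in parallel.
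\begin{enumerate}
\item In round $j$, independently for each copy, the verifier sends a function $U_j:\{0,1\}^{\ell_j}\to\{1/Q_j,2/Q_j,\dots,1\}$ with uniform, pairwise-independent values. A random affine map over $\F_{Q_j}$ provides one in $2\log_2Q_j$ bits.
\item The prover answers with a pair $(m_j,a_j)$ for each copy. The honest prover chooses $m_j$ to minimize $U_j(m)/p_D(m\mid h_{j-1})$, and lets $a_j$ be the honest reply in $\Pi$.
\item At the end the verifier draws $S\sim D^n$ and gives each copy the weight
\[
W_S=\frac{q_S(\tau)}{p_S(\tau)}\,G_S,
\qquad
G_S=\prod_{j=1}^r\phi\Bigl(\frac{p_S(m_j\mid h_{j-1})}{U_j(m_j)}\Bigr),
\]
with $W_S=G_S=0$ if $p_S(\tau)=0$. Its score $Z_S$ is the average of $W_S/\Gamma$ over the copies. It decides as in Lemma~\ref{lem:score}.
\end{enumerate}
The communication is $O(t(c+r\log B))=O_r(K^{5r}c)$. We will repeatedly use $\Pr[U_j(m)\le x]\le x$.

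\paragraph{Completeness}
Let $D\in\YES$ and $\rho_j=p_S(m_j\mid h_{j-1})/p_D(m_j\mid h_{j-1})$. Call a transcript with honest replies \emph{good for $S$} if, for all $j$,
\[
p_D(m_j\mid h_{j-1})\ge B/Q_j\qquad\text{and}\qquad 1/B\le\rho_j\le B .
\]
In an honest execution of $\Pi$, the first condition fails in round $j$ with probability at most $2^{\ell_j}B/Q_j\le1/\kappa$. Since $\E[1/\rho_j]\le1$, we have $\Pr[\rho_j<1/\kappa]\le1/\kappa$. If every $\rho_j\ge1/\kappa$ and $\prod_j\rho_j=p_S(\tau)/p_D(\tau)\le K$, then every $\rho_j\le B$. So $g(S)=\sum_{\tau\text{ good}}q_S(\tau)\le1$ satisfies
\[
\E g(S)\ge1-\alpha_r-2r/\kappa-0.1\ge0.87 .
\]

In the new protocol, fix $h_{j-1}$ and a message $m$ with $\pi=p_D(m\mid h_{j-1})\ge B/Q_j$. Condition on a value $U_j(m)\le\pi/2$. By pairwise independence, another message $m'$ ties or beats $m$ with probability at most $p_D(m'\mid h_{j-1})/2$. So $m$ is chosen with probability at least $1/2$. With $y=Q_j\pi/B\ge1$, this gives
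\[
\E\Bigl[\frac{\mathbf 1\{m\text{ is chosen and }\pi/B\le U_j(m)\le\pi/2\}}{U_j(m)}\Bigr]
\ge\frac12\sum_{y\le i\le By/2}\frac1i\ge\frac12\ln\frac B4\ge\frac14\ln B .
\]
If $\tau$ is good and these events occur for its messages in all rounds, then every argument of $\phi$ lies in $[1/B,B^2]$, so $W_S=q_S(\tau)/\prod_jU_j(m_j)$. The functions $U_j$ are independent, so summing over good $\tau$ gives $\E[Z_S\mid S]\ge g(S)$. Given $S$, the copies are independent and $W_S/\Gamma\le B^{2r}$, so $Z_S$ has standard deviation at most $0.01$. Hence $\E A_S\ge0.86$.

\paragraph{Soundness}
Let $D\in\NO$. Since $\phi(x)\le x$ and $S$ is independent of the interaction, each copy satisfies $\E_SW_S\le q_D(\tau)/\prod_jU_j(m_j)$. Let $v$ denote the backward-induction values of $q_D$:
\[
v(\tau)=q_D(\tau),\qquad v(h,m)=\max_av(h,m,a),\qquad v(h)=\sum_mv(h,m).
\]
Then $v(h_0)\le\alpha_r$. In each copy define
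\[
\xi_j=\max_m\frac{v(h_{j-1},m)}{v(h_{j-1})\,U_j(m)},
\]
with $\xi_j=0$ if $v(h_{j-1})=0$. Whatever the prover sends, $v(h_j)/U_j(m_j)\le\xi_jv(h_{j-1})$. Therefore $\E_SW_S\le\alpha_r\prod_j\xi_j$.

Conditioned on the earlier rounds of all copies, a union bound over $m$ gives $\Pr[\xi_j>x]\le1/x$. Put $x_0=100rt\le B^{4r+3}$. With probability at least $0.99$, all $rt$ of the variables $\xi_j$ are at most $x_0$. The conditional mean of $\min\{\xi_j,x_0\}$ is at most $1+\ln x_0\le8r\ln B$. Hence
\[
\E A_S\le0.01+\alpha_r(8r\ln B)^r/\Gamma=0.02 .
\]

\paragraph{Privacy}
Fix adjacent $S,S'$, a prover, and one copy. For every $p\in[0,1]$ and every $m$,
\[
\E\,\phi\bigl(p/U_j(m)\bigr)\le\int_0^1\phi(p/u)\,du\le p\int_0^\infty\frac{\phi(x)}{x^2}\,dx=p(2+3\ln B)\le4p\ln B .
\]
Bound the prover's choice of $m_j$ by a sum over all messages and its choice of $a_j$ by a maximum, for $j=r,\dots,1$. This shows that for every $f\ge0$,
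\begin{equation}\label{eq:dom}
\E[G_Sf(\tau)]\le(4\ln B)^r\|p_Sf\|=16^r\,\Gamma\,\|p_Sf\| .
\end{equation}

Next suppose $W_S>0$. We have $\phi(\theta x)\ge\min\{1,\theta\}^2\phi(x)$, and each conditional probability is a quotient of two prefix probabilities. It follows that
\[
W_{S'}\ge W_S\prod_{i=1}^{4r+2}\min\{1,\theta_i(\tau)\},
\]
where each $\theta_i$ has one of the forms
\[
\frac{q_{S'}(\tau)}{q_S(\tau)},\qquad\frac{p_{S'}(h_j)}{p_S(h_j)},\qquad\frac{p_S(h_j)}{p_{S'}(h_j)} .
\]
Each gate contributes four factors and $q_S/p_S$ contributes two. (A zero denominator is read as $\theta_i=\infty$. In that case $q_{S'}(\tau)=0$ and the product vanishes.) Since $e^\eps\min\{1,\theta\}\ge1-(1-e^\eps\theta)_+$,
\[
\bigl(W_S-e^{(4r+2)\eps}W_{S'}\bigr)_+\le W_S\sum_i(1-e^\eps\theta_i)_+ .
\]
By~\eqref{eq:dom}, the $i$th term has mean at most $16^r\Gamma\,\|q_S\cdot(1-e^\eps\theta_i)_+\|$.

This norm is at most $\delta$ by~\eqref{eq:dp}. For the first form this is immediate. For the other two, first sum $q_S$ over the extensions of $h_j$ consistent with a given prover, which gives at most $p_S(h_j)$. That settles the second form. For the third, the term vanishes unless $p_S(h_j)\le p_{S'}(h_j)$, and then it is at most $(p_{S'}(h_j)-e^\eps p_S(h_j))_+$.

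Averaging over the copies gives $\E(Z_S-e^{(4r+2)\eps}Z_{S'})_+\le(4r+2)16^r\delta$. Lemmas~\ref{lem:score} and~\ref{lem:rep} complete the proof.
\end{proof}

\subsection{Arbitrarily Many Rounds}

\begin{theorem}\label{thm:bits}
Suppose $\Pi$ is an $(\eps,\delta)$-DP proof with $n$ samples, communication $c$, and $(K,0.21)$-bounded leakage. Then the same problem has an $O(c)$-round $(\eps,\delta)$-DP public-coin proof with $O(n)$ samples and communication $O(Kc\log c)$.
\end{theorem}

\begin{proof}
Let $Q$ be the least power of two that is at least $200c$, and let $t=\lceil2\cdot10^4K\rceil$. The parties build transcripts $\tau_1,\dots,\tau_t$ of $\Pi$ in parallel, one bit at a time.
\begin{enumerate}
\item If the next bit belongs to the prover in $\Pi$, the prover supplies it.
\item If it belongs to the verifier, the prover announces a number in $\{1/Q,\dots,1-1/Q\}$. Then $\log_2Q$ public coins set the bit to $1$ with that probability.
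\item Let $\nu_i$ be the product of the announced probabilities of the verifier bits that occurred in $\tau_i$. The verifier draws $S\sim D^n$ and decides as in Lemma~\ref{lem:score} from
\[
Z_S=\frac1t\sum_{i=1}^t\frac{q_S(\tau_i)}{\nu_i}.
\]
\end{enumerate}

\paragraph{Completeness}
The honest prover replies as in $\Pi$. It announces the allowed number nearest to the conditional probability of a $1$ under $p_D$, or $1/2$ if that probability is undefined. The $\tau_i$ are then independent with a common law $\nu$, and $\nu_i=\nu(\tau_i)$. Coupling bit by bit shows that $\nu$ is within total variation distance $c/Q$ of the law of the honest transcript $T$ of $\Pi$. So $\Pr[p_D(T)>2\nu(T)]\le2c/Q\le0.01$.

Call a transcript with honest replies good for $S$ if $p_S(\tau)\le2K\nu(\tau)$, and let $g(S)=\sum_{\tau\text{ good}}q_S(\tau)\le1$. Then $\E g(S)\ge2/3-0.22$. Given $S$, the contribution of good transcripts to $Z_S$ has mean $g(S)$ and variance at most $2K/t\le10^{-4}$. Hence $\E A_S\ge2/3-0.23>0.43$.

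\paragraph{Soundness}
From any deterministic prover $\widetilde P$ for the new protocol we build a randomized prover $P$ for $\Pi$. It picks $i\in[t]$ uniformly and simulates the new protocol with $\widetilde P$. In the other copies it uses uniform coins. In copy $i$ it picks the coins uniformly among those that produce the bit sent by the real verifier, and it forwards the replies of $\widetilde P$.

Let $\pi(\tau)$ be the probability that $P$ gives the replies in $\tau$ on hearing the verifier messages in $\tau$. A coin sequence that leads to $\tau_i=\tau$ is exactly $1/\nu_i$ times as likely in this simulation as under uniform coins. So for every $f\ge0$,
\begin{equation}\label{eq:identity}
\E\Bigl[\frac1t\sum_i\frac{f(\tau_i)}{\nu_i}\Bigr]=\sum_\tau\pi(\tau)f(\tau)\le\|f\| .
\end{equation}
Taking $f=q_D$ gives, for every $D$,
\begin{equation}\label{eq:extract}
\E A_S\le\E Z_S=\Pr[\Pi\text{ accepts with prover }P].
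\end{equation}
This is at most $1/3$ for $D\in\NO$.

\paragraph{Privacy}
Take $f=(q_S-e^\eps q_{S'})_+$ in~\eqref{eq:identity}. By~\eqref{eq:dp}, $\E(Z_S-e^\eps Z_{S'})_+\le\delta$. Lemmas~\ref{lem:score} and~\ref{lem:rep} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to bound the leakage. Up to constants, the following lemma also follows from Lemma~\ref{lem:sub} and~\cite[Theorem~1]{LCZ26}.

\begin{lemma}\label{lem:leak}
Let $\Pi$ be $(\eps,\delta)$-DP with $s$ samples, where $\eps\le1$. Let $n\ge2s$ and $\Delta=3\eps^2s^2/n+4s\delta$. Then $\Pi_n$ has $\bigl(e^{100(2\Delta+1)},\,0.01+2s\delta\bigr)$-bounded leakage.
\end{lemma}

\begin{proof}
Put $\eta=\frac sn(e^\eps-1)\le1$ and $\delta'=s\delta/n$, so that $n(\eta^2+4\delta')\le\Delta$. Let $\mu_i$ be the law of $T$ given $S_1,\dots,S_i$, and let $R_i=\mu_i(T)/\mu_{i-1}(T)$. Then $\prod_iR_i=p_S(T)/p_D(T)$. By Lemma~\ref{lem:sub} and averaging, for every event $O$,
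\begin{equation}\label{eq:step}
\mu_i(O)\le(1+\eta)\mu_{i-1}(O)+\delta',\qquad\mu_{i-1}(O)\le(1+\eta)\mu_i(O)+\delta' .
\end{equation}
Taking $O=\{\mu_i>4\mu_{i-1}\}$ gives $\mu_i(O)\le\mu_i(O)/2+\delta'$. So $\Pr[R_i>4]\le2\delta'$.

Let $\lambda(x)=\ln\min\{x,4\}$ and $\psi(x)=\min\{(x-1)^2,|x-1|\}$. For $x\ge0$,
\begin{equation}\label{eq:elem}
x\lambda(x)\le x-1+\psi(x),\qquad x\lambda(x)^2\le3\psi(x).
\end{equation}
The first inequality follows from $\ln x\le x-1$ on $[0,2]$, from convexity on $[2,4]$, and from $\ln4\le3/2$ beyond. The second follows from $x\ln^2x\le(x-1)^2$ on $[0,4]$ and from $\ln^24\le2$ beyond.

Let $\mathcal F_i$ be generated by $(T,S_1,\dots,S_i)$. Given $\mathcal F_{i-1}$, write $R_i(y)$ for the value of $R_i$ when $S_i=y$. By Bayes' rule, $S_i$ has conditional law $D(y)R_i(y)$. Put $H_i=\E_{y\sim D}\psi(R_i(y))$. Since $\E_{y\sim D}R_i(y)=1$, \eqref{eq:elem} gives
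\[
\E[\lambda(R_i)\mid\mathcal F_{i-1}]\le H_i,\qquad\E[\lambda(R_i)^2\mid\mathcal F_{i-1}]\le3H_i .
\]
The function $\psi$ is $2$-Lipschitz, so $\psi(x)\le\eta^2+2(x-1-\eta)_++2(\frac1{1+\eta}-x)_+$. With~\eqref{eq:step}, this yields
\[
\E H_i=\E\sum_\tau\mu_{i-1}(\tau)\,\psi\Bigl(\frac{\mu_i(\tau)}{\mu_{i-1}(\tau)}\Bigr)\le\eta^2+4\delta' .
\]
Thus $\sum_i\lambda(R_i)$ is at most $\sum_iH_i$ plus a mean-zero martingale of variance at most $3\Delta$. Its positive part has mean at most $\Delta+\sqrt{3\Delta}\le2\Delta+1$. It equals $\ln\prod_iR_i$ except with probability $2n\delta'=2s\delta$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (b), take $n=\lceil2s+600\eps^2s^2/\ln k\rceil$. By Lemmas~\ref{lem:sub} and~\ref{lem:leak}, $\Pi_n$ is $(\eps,\delta)$-DP and has $(e^{180}k,0.21)$-bounded leakage. Apply Theorem~\ref{thm:bits}.

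For (a), first reduce the error to $\alpha_r$ with $t_r=O_r(1)$ parallel repetitions. The resulting protocol $\Pi$ uses $s_1=t_rs$ samples. Set $b_r=1/(25t_r)$ and
\[
n=\bigl\lceil(4r+2)16^rs_1+3000\,r\eps^2s_1^2/\ln k\bigr\rceil .
\]
Then $\Pi_n$ is $(2\eps s_1/n,\delta s_1/n)$-DP and has $(e^{180}k^{1/(5r)},0.09)$-bounded leakage. Theorem~\ref{thm:rounds} gives communication $O_r(kc)$. The first term of $n$ ensures that the resulting privacy parameters are at most $(\eps,\delta)$.
\end{proof}

\begin{remark}
The order $1/s$ for $\delta$ cannot be improved. Let $\NO$ contain only the uniform distribution, and let $\YES$ contain the distributions at distance at least $1/2$ from it. The verifier can send either a sample or a uniform point and ask which it was. Repetition gives a proof with $O(1)$ samples and $O(\log N)$ communication~\cite{CG18,CPSTY25}. Subsampling from $s$ points makes it $(0,O(1/s))$-DP. On the other hand, a public-coin proof with $n$ samples and communication $c'$ yields a tester with $O(nc')$ samples~\cite{CG18}, so $nc'=\Omega(\sqrt N)$ by the lower bound for uniformity testing~\cite{Pan08}. Here $N$ can be arbitrarily large compared with $s$.
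\end{remark}

Locally private messages leak much less, which gives a stronger conclusion. In the next statement, taking $\delta=1$ imposes no condition on the decision.

\begin{corollary}\label{cor:local}
Let $\eps>0$ and $\delta\in[0,1]$. Suppose a one-round $(\eps,\delta)$-DP proof has $s$ samples and communication $c$, and its message is $(\mathcal R_1(S_1),\dots,\mathcal R_s(S_s))$ for independent $(\eps,0)$-DP randomizers $\mathcal R_j$. Then the problem has a one-round $(\eps,\delta)$-DP public-coin proof with $O(e^\eps s)$ samples and communication $O(c)$.
\end{corollary}

\begin{proof}
Reduce the error to $\alpha_1$ by repetition. The resulting $\Pi$ has a message of the same form and $s_1=O(s)$ samples. For $n=\lceil100e^\eps s_1\rceil$, the protocol $\Pi_n$ is $(\eps/100,\delta/100)$-DP.

Its reports $z_1,\dots,z_{s_1}$ are independent, with laws $\pi_j=\E_{x\sim D}\mathcal R_j(x)$. Condition on $S$, on the first $j-1$ selected positions, and on $z_{<j}$. The law $\hat\pi_j$ of $z_j$ is then the average of $\mathcal R_j(S_i)$ over the $n-j+1$ unused positions. The entries in these positions are i.i.d.\ from $D$, so
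\[
I(S;z_j\mid z_{<j})\le\E\chi^2(\hat\pi_j\,\|\,\pi_j)=\frac{\E_{x\sim D}\chi^2(\mathcal R_j(x)\,\|\,\pi_j)}{n-j+1}\le\frac{e^\eps-1}{n-s_1}.
\]
Summing gives $I(S;T)\le1$. The variable $\ln(p_S(T)/p_D(T))$ has mean $I(S;T)$, and its negative part has mean at most $\E[p_D(T)/p_S(T)]\le1$. Its positive part therefore has mean at most $2$, and $\Pi_n$ has $(e^{20},0.1)$-bounded leakage. Apply Theorem~\ref{thm:rounds} with $r=1$.
\end{proof}

\section{Lower Bound for Public Coin Interactive Proofs}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix
\[
d=\eps^2s\ge800,\quad J=2^{\lceil d\rceil},\quad g=3\lceil d\rceil,\quad V=10^4\,2^Ls^2,\quad\gamma=\frac{400L}{\eps s}\le\frac12,\quad\beta=\frac{20}{\sqrt s}<1 .
\]

\subsection{The Distributions}

We begin with a standard Gilbert--Varshamov argument.

\begin{lemma}\label{lem:code}
There are a subspace $\cC_0\subseteq\F_2^{10L}$ of size at most $2^{5L}$ and a coset $\cC_1$ of it with two properties. Every word of $\cC_1$ has Hamming weight greater than $L$. For each $b\in\{0,1\}$, any $L$ coordinates of a uniform element of $\cC_b$ are jointly uniform.
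\end{lemma}

\begin{proof}
A Hamming ball of radius $L$ has fewer than $2^{5L}$ points, since the binary entropy of $0.1$ is below $1/2$. Let $\cC_0$ be the span of $5L$ random vectors. A fixed nonzero vector is orthogonal to $\cC_0$ with probability $2^{-5L}$, so for some choice no nonzero vector of weight at most $L$ is. Then $\cC_0$ projects onto every set of $L$ coordinates, which gives the second property. The radius-$L$ balls around $\cC_0$ miss some point $w$. Take $\cC_1=\cC_0+w$.
\end{proof}

A \emph{matrix of type $b$} is a symmetric $V\times V$ array $R$ with entries in $\cC_b$. It defines the following distribution $\mathcal G_R$.
\begin{enumerate}
\item Draw a tag $u\in[V]$ and a coordinate $l\in[10L]$, independently and uniformly.
\item Draw $y\in\F_2^{10L}$ with independent coordinates, all uniform except that $\Pr[y[l]=0]=(1+\gamma)/2$.
\item Output $\bigl(u,\,l,\,(R(u,u')+y)_{u'\in[V]}\bigr)$.
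\end{enumerate}
A \emph{key} $a\in\F_2^g$ defines a distribution $\mathcal K_a$ on pairs $(x,e)\in\F_2^g\times\F_2$. Here $x$ is uniform and, given $x$, the bit $e$ equals $\langle a,x\rangle$ with probability $(1+\beta)/2$.

Given $M\in\{0,1\}^J$, keys $a=(a_1,\dots,a_J)$, and matrices $R=(R_1,\dots,R_J)$, a sample from $D(M,a,R)$ consists of $J$ independent blocks. Block $i$ has a \emph{matrix part} drawn from $\mathcal G_{R_i}$ and an independent \emph{key part}. The key part is drawn from $\mathcal K_{a_i}$ if $M_i=0$ and is uniform if $M_i=1$. Let $\cX_0$ be the set of all strings in this format.

Call $M$ \emph{balanced} if between $J/3$ and $2J/3$ of its entries are zero. For balanced $M$, the distribution $D(M,a,R)$ is \emph{aligned} if each $R_i$ has type $M_i$, and \emph{reversed} if each $R_i$ has type $1-M_i$.

\subsection{Upper Bound}

\subsubsection{The protocol}

Say that a matrix part $(u,l,\rho)$ \emph{fits} a matrix $R'$ if there is a $y'$ with $y'[l]=0$ and $\rho(u')=R'(u,u')+y'$ for all $u'$. The protocol $\Pi^0$ uses $2s$ samples.
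\begin{enumerate}
\item For each block $i$, let $f_i$ be the maximum, over matrices $R'$ of type $0$, of the number of matrix parts of block $i$ among the first $s$ samples that fit $R'$. The verifier sends an index $i$ drawn with probability proportional to $e^{\eps f_i/2}$.
\item The prover replies with a key $a'\in\F_2^g$.
\item Among the last $s$ samples, the verifier counts the key parts $(x,e)$ of block $i$ with $e=\langle a',x\rangle$, and adds $\Lap(1/\eps)$. It accepts if the result is at least $s/2+\beta s/4$.
\end{enumerate}

\begin{lemma}\label{lem:base}
The protocol $\Pi^0$ is $(\eps,0)$-DP and has communication $4\lceil d\rceil$. Its value is at least $0.97$ on aligned distributions and at most $0.03$ on reversed ones.
\end{lemma}

\begin{proof}
\textbf{Completeness and soundness.}
Consider a block whose matrix $R$ has type $b$, and let $(u_j,l_j,y_j)$ be the random choices in the $j$th sample. If this sample fits $R'$, then $R'(u_j,\cdot)=R(u_j,\cdot)+z_j$ for some $z_j\in\cC_b$ with $z_j[l_j]=y_j[l_j]$. If samples $j$ and $j'$ both fit, symmetry of the entry $(u_j,u_{j'})$ forces $z_j=z_{j'}$. Conversely, adding any $z\in\cC_b$ to all entries of $R$ gives a matrix of type $0$. So the score of the block is
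\[
f=\max_{z\in\cC_b}\agr(z),\qquad\agr(z)=\#\{j\le s:y_j[l_j]=z[l_j]\}\sim\mathrm{Bin}\Bigl(s,\frac{1+\gamma}2-\frac{\gamma|z|}{10L}\Bigr).
\]

Let $\mu_b=\E e^{\eps f/2}$ for a block of type $b$. If $|z|>L$, the binomial moment generating function gives
\[
\frac{\E e^{\eps\agr(z)/2}}{\E e^{\eps\agr(0)/2}}\le\Bigl(1-(1-e^{-\eps/2})\frac\gamma{10}\Bigr)^s\le e^{-\eps\gamma s/40}=e^{-10L}.
\]
Since $0\in\cC_0$, summing over $z\in\cC_1$ gives $\mu_1\le2^{5L}e^{-10L}\mu_0\le\mu_0/600$.

The bounded differences inequality~\cite{McD89} states that $\E e^{\lambda(f-\E f)}\le e^{\lambda^2s/8}$ for a function of $s$ independent variables with sensitivity $1$. With Jensen's inequality, it gives $\E e^{\eps f}\le e^{d/8}\mu_0^2$ for a block of type $0$. There are at least $J/3$ such blocks, and they are independent. By Chebyshev's inequality, their total weight is at least $J\mu_0/6$ except with probability $12e^{d/8}/J<0.003$. The blocks of type $1$ have expected total weight at most $2J\mu_1/3$. So the verifier selects a block of type $1$ with probability at most $0.003+4/600<0.01$.

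Suppose it selects a block of type $0$. In an aligned distribution the prover can send the true key, and the noisy count has mean $s/2+\beta s/2$. In a reversed distribution the key part is uniform, and the mean is $s/2$ for every reply. The variance is at most $s/4+2/\eps^2\le s/2$. By Chebyshev's inequality, the last step errs with probability at most $8/(\beta^2s)=0.02$.

\textbf{Privacy.}
On arbitrary inputs, $f_i$ is a maximum of counting queries and has sensitivity $1$. So the first step is the exponential mechanism~\cite{MT07} and the last is the Laplace mechanism~\cite{DMNS06}. Each is $(\eps,0)$-DP, and they use disjoint halves of the sample.
\end{proof}

\subsubsection{The property}

So far we have separated two families of distributions. A proof for a property must reject \emph{every} distribution far from it, and we arrange this with one extra flag bit. Let $\cX=\cX_0\times\{0,1\}$. For $D$ on $\cX$, let $\Val^0(D)$ be the value of $\Pi^0$ on the $\cX_0$-marginal, and define
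\[
\theta(D)=2\eps s\Pr_D[\text{flag}=1],\qquad\Phi(D)=\Val^0(D)+\theta(D),\qquad\cP=\{D:\Phi(D)\ge0.9\}.
\]
We regard each $D(M,a,R)$ as a distribution on $\cX$ with flag $0$.

\begin{lemma}\label{lem:property}
For the problem of verifying $\cP$ with proximity $\sigma=1/(10\eps s)$, aligned distributions are in $\YES$, reversed distributions are in $\NO$, and every $D\in\NO$ has $\Phi(D)<0.7$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:base}. By privacy, changing one sample changes an acceptance probability of $\Pi^0$ by at most $1-e^{-\eps}\le\eps$. Coupling the $2s$ samples shows that $\Val^0$ is $2\eps s$-Lipschitz in total variation, so $\Phi$ is $4\eps s$-Lipschitz. Within distance $\sigma$ of a reversed distribution we thus have $\Phi\le0.43$, which proves the second claim.

For the third, suppose $0.7\le\Phi(D)<0.9$. Then flag $0$ has mass at least $1-0.45/(\eps s)\ge\sigma$. Moving mass $\sigma$ from flag $0$ to flag $1$, without changing the $\cX_0$-marginal, raises $\Phi$ by $0.2$. So $D$ is within distance $\sigma$ of $\cP$.
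\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $C$ be a large constant. The verifier runs $C$ parallel copies of $\Pi^0$, obtaining an accepting fraction $\hat v$. It counts the flags in $Cs$ further samples, adds $\Lap(1/\eps)$, and multiplies by $2\eps/C$ to obtain $\hat\theta$. It accepts if $\hat v+\hat\theta\ge0.8$. All parts use disjoint samples, so the protocol is $(\eps,0)$-DP.

The estimate $\hat\theta$ has mean $\theta$ and variance at most $(2\theta+8)/C$. So $|\hat\theta-\theta|\le0.01(1+\theta)$ with probability at least $0.9$. Combine this with Lemma~\ref{lem:rep} for $x=0.05$. If $\Phi\ge0.9$, then with probability at least $0.8$ the honest prover attains $\hat v+\hat\theta\ge0.99\Phi-0.06>0.8$. If $\Phi<0.7$, then with probability at least $0.8$ any prover has $\hat v+\hat\theta\le1.01\Phi+0.06<0.8$.
\end{proof}

\subsection{Lower Bound}

Let $n=\lfloor10^{-16}\eps^2s^2/L\rfloor$. We use the following standard fact twice. If $\TV(\Lambda_0,\Lambda_1)\le\eta\le1$, then $\Lambda_b=(1-\eta)\Lambda_*+\eta\Lambda_b'$ for some distributions $\Lambda_*,\Lambda_0',\Lambda_1'$. So a draw from $\Lambda_b$ can be generated by a procedure that \emph{reads} $b$ only with probability $\eta$, independently of $b$.

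\begin{lemma}[Types are hidden]\label{lem:types}
Let $\Lambda_b$ be the law of $n$ samples from $\mathcal G_R$, where $R$ is a uniformly random matrix of type $b$. Then $\TV(\Lambda_0,\Lambda_1)\le10^{-4L}$.
\end{lemma}

\begin{proof}
Generate $R$ by adding a uniform $z\in\cC_b$ to all entries of an independent uniform matrix of type $0$. The samples are then a randomized function of $(l_j,y_j+z)_{j\le n}$, and this function does not depend on $b$.

Condition on $l_1,\dots,l_n$, and let $n_l$ be the number of times that $l$ occurs. Given $z$, the columns $(y_j[l]+z[l])_{j\le n}$ are independent over $l$. Column $l$ consists of $n_l$ bits biased towards $z[l]$, together with uniform bits. Its two possible laws have Bhattacharyya coefficient $(1-\gamma^2)^{n_l/2}$, so their distance is at most $\sqrt{1-(1-\gamma^2)^{n_l}}\le\gamma\sqrt{n_l}$.

We can therefore generate the columns by reading each $z[l]$ independently with probability at most $\gamma\sqrt{n_l}$. If at most $L$ coordinates are read, the outcome does not depend on $b$, by Lemma~\ref{lem:code}. By Cauchy--Schwarz, the probability of reading more is at most
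\[
\frac1{L!}\Bigl(\sum_l\gamma\sqrt{n_l}\Bigr)^L\le\Bigl(\frac{e\gamma\sqrt{10Ln}}L\Bigr)^L\le\bigl(400e\sqrt{10}\cdot10^{-8}\bigr)^L\le10^{-4L}.\qedhere
\]
\end{proof}

\begin{lemma}[Keys are hidden]\label{lem:keys}
If $M$ and the keys are independent and uniform, then the key parts of $n$ samples have mutual information at most $1$ with $M$.
\end{lemma}

\begin{proof}
The density of $\mathcal K_a$ relative to uniform is $1+\beta(-1)^{e+\langle a,x\rangle}$. By orthogonality of characters, the law of $n$ samples under a uniform key has $\chi^2$-divergence from uniform equal to
\[
\E_{a,a'}\bigl(1+\beta^2\mathbf 1\{a=a'\}\bigr)^n-1\le2^{-g}e^{\beta^2n}\le2^{-g}e^d .
\]
Given $M$, the blocks are independent. So the law of all key parts given $M$ has KL divergence at most $J2^{-g}e^d\le1$ from uniform, which bounds the mutual information.
\end{proof}

\begin{lemma}[Shearer-type inequality]\label{lem:shearer}
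Let $Z=(Z_1,Z_2,\dots)$ be a finite sequence of independent variables, and let $Y$ be jointly distributed with it. Let $\Theta$ be independent of $(Y,Z)$, and suppose it determines a set $\cI$ with $\Pr[i\in\cI]\le\eta$ for every $i$. Then $I(Y;\Theta,Z_\cI)\le\eta\,I(Y;Z)$.
\end{lemma}

\begin{proof}
For $i\notin A$, the quantity $I(Y;Z_i\mid Z_A)=H(Z_i)-H(Z_i\mid Y,Z_A)$ is nondecreasing in $A$. So for a fixed set $\cI$, the chain rule gives $I(Y;Z_\cI)\le\sum_{i\in\cI}I(Y;Z_i\mid Z_{<i})$. Now average over $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Suppose a public-coin proof for $\cP$ uses at most $n$ samples and its prover sends at most $2^L$ bits. We may assume that it draws exactly $n$ samples. Choose $M$ and $a$ uniformly, and choose each $R_i$ independently and uniformly of type $M_i$. We compare three experiments. In all three, the prover follows an optimal deterministic strategy for $D(M,a,R)$. The verifier's samples come from:
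\begin{enumerate}
\item $D(M,a,R)$;
\item $D(M,a,R')$, where each $R_i'$ is a fresh uniform matrix of type $M_i$;
\item $D(M,a,R')$, where each $R_i'$ is a fresh uniform matrix of type $1-M_i$.
\end{enumerate}
The vector $M$ is balanced except with probability $2e^{-J/18}<0.01$. By Lemma~\ref{lem:property}, the verifier accepts with probability at least $2/3-0.01$ in Experiment~1 and at most $1/3+0.01$ in Experiment~3.

Split the verifier's view into $X$, the matrix parts of its samples, and $Y$, the transcript together with the key parts. The pair $(M,Y)$ has the same law in all three experiments. The public coins are independent of $M$, $R$, and the key parts. The key parts are independent of $R$ given $M$, and the prover's messages have entropy at most $2^L$. With Lemma~\ref{lem:keys}, this gives
\begin{equation}\label{eq:info}
I(Y;R\mid M)\le2^L,\qquad I(Y;M)\le2^L+1 .
\end{equation}

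\textbf{Experiments 1 and 2.}
Given $M$, the entries $R_i(u,u')$ with $u\le u'$ are independent. In Experiment~1, $X$ is determined by the random choices $(u,l,y)$ of the samples and by the entries in the rows named by their tags. These random choices are independent of $(M,R,Y)$, because the transcript of a public-coin protocol does not depend on the sample. Each entry lies in a named row with probability at most $2n/V$. By Lemma~\ref{lem:shearer} and~\eqref{eq:info},
\[
I(Y;X\mid M)\le\frac{2n}V\,2^L\le2\cdot10^{-4}.
\]
In Experiment~2, $X$ and $Y$ have the same marginals given $M$ as in Experiment~1, but are independent given $M$. By Pinsker's inequality, the two views are within distance $0.01$.

\textbf{Experiments 2 and 3.}
Given $(M,Y)$, the blocks of $X$ are independent. Block $i$ has law $\Lambda_{M_i}$ in Experiment~2 and $\Lambda_{1-M_i}$ in Experiment~3. By Lemma~\ref{lem:types}, they can be generated by reading the types only on an independent random set $\cI$ that contains each $i$ with probability $10^{-4L}$. So the two views are the same randomized function of $(Y,\cI,M_\cI)$ and of $(Y,\cI,\mathbf 1-M_\cI)$, respectively. By Lemma~\ref{lem:shearer} and~\eqref{eq:info},
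\[
I(Y;\cI,M_\cI)\le10^{-4L}(2^L+1)\le3\cdot10^{-4}.
\]
Hence the law of $(Y,\cI,M_\cI)$ is within distance $0.013$ of the product of the laws of $Y$ and $(\cI,M_\cI)$. This product is unchanged by complementing $M_\cI$. So the two views are within distance $0.026$.

The acceptance probabilities in Experiments~1 and~3 therefore differ by at most $0.036$, a contradiction.
\end{proof}

\section{Generic Reduction to MA Protocols}\label{sec:MA}

Chiesa and Gur~\cite{CG18} turn a public-coin proof into a tester by estimating the acceptance probability of every transcript from one batch of samples. We let the prover supply that batch, and use the estimates only to choose a strategy.

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
Let $\Pi$ be the given proof. Let $\Pi'$ be the public-coin protocol built from $\Pi_n$ in the proof of Theorem~\ref{thm:main}(b) with $k=2$, before the final repetition. It has $n=O(s+\eps^2s^2)$ samples and communication $c'=O(c\log c)$. The MA protocol is as follows.
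\begin{enumerate}
\item The prover sends a list of $O(c')$ elements of $\cX^n$. This takes $O(nc'\log N)$ bits.
\item For each transcript $\omega$ of $\Pi'$, the verifier computes the average $\hat A(\omega)$ of $A_S(\omega)$ over the listed $S$. It finds a deterministic strategy $\widetilde P$ for $\Pi'$ that maximizes $\E_\omega\hat A(\omega)$, and converts it to the prover $P$ of~\eqref{eq:extract}.
\item The verifier draws $s$ samples of its own, simulates $\Pi$ against $P$, and outputs the decision.
\end{enumerate}

\textbf{Completeness.}
Let $D\in\YES$. By Hoeffding's inequality and a union bound over the $2^{c'}$ transcripts, some list satisfies $|\hat A(\omega)-\E_{S\sim D^n}A_S(\omega)|\le0.01$ for all $\omega$. The honest prover of $\Pi'$ attains $\E A_S\ge0.43$, so for this list $\widetilde P$ attains $\E A_S\ge0.41$. Since $\Pi_n$ and $\Pi$ have the same $q_D$, \eqref{eq:extract} shows that the verifier accepts with probability at least $0.41$.

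\textbf{Soundness and privacy.}
Whatever list is sent, $P$ is a prover for $\Pi$ chosen independently of the verifier's sample. So the decision is $(\eps,\delta)$-DP, and the verifier accepts any $D\in\NO$ with probability at most $1/3$.

Repeating the last step a constant number of times on disjoint samples gives error $1/3$.
\end{proof}

\section{Future Work}

\begin{enumerate}
\item When the communication must stay $O(c)$, our bounds for one-round proofs differ by a factor $O(\log(\eps^2s))$. Are $\Omega(\eps^2s^2)$ samples necessary there?
\item The constants in Theorem~\ref{thm:main}(a) grow quickly with $r$. Can the number of rounds be preserved with overhead polynomial in $r$?
\item The property in Theorem~\ref{thm:lower} is built for the purpose, with a very large domain and a small proximity parameter. Do private coins help a DP verifier with $\eps\le1$ on label-invariant properties at constant proximity?
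\end{enumerate}

\paragraph{AI Disclosure:} The results and text of this paper were produced by an AI system.

\end{document}
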